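\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Rmk}[Thm]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\slope}{sl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\ch}{ch}
\newcommand{\Hom}{\mathcal{H}om}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\Ab}{\overline{\mathfrak A}_{g,\mu}}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fE}{\mathfrak E}
\newcommand{\fT}{\mathfrak T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\tB}{\widetilde B}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
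\newcommand{\Gm}{\mathbb G_m}
\newcommand{\vir}{\mathrm{vir}}

\begin{document}

\title[Maps from curves with prescribed inflection]
{A compactification of the space of maps from curves with prescribed inflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compactify the moduli space of maps from pointed curves to a projective
space of any dimension, taken up to projective transformations, with the
vanishing sequence prescribed at every point. The compactification is finite
over the moduli stack of stable pointed curves and has a natural virtual
fundamental class. We prove that the push-forward of this class lies in the
tautological Chow ring.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview and motivation}
Fix $r\ge2$, $g\ge0$, $n\ge1$ with $2g-2+n>0$, and a list
$\mu=(\mu_1,\ldots,\mu_n)$ of sequences of integers
$0=\mu_{i1}<\cdots<\mu_{ir}$. We study nondegenerate maps $f:C\to\PP^{r-1}$
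from nonsingular genus $g$ curves $(C,p_1,\ldots,p_n)$, up to
$\mathrm{PGL}_r$, such that:
\begin{itemize}
\item the orders of contact of hyperplanes with $f$ at $p_i$ are
$\mu_{i1},\ldots,\mu_{ir}$;
\item at every other point they are $0,1,\ldots,r-1$.
\end{itemize}
Every nondegenerate map is of this kind once its inflection points are marked.
The degree $d$ is given by Pl\"ucker's formula
\begin{equation}\label{plucker}
\sum_i|\mu_i|=rd+\nu(2g-2+n),\qquad
|\mu_i|=\sum_j\mu_{ij},\quad \nu=\binom r2,
\end{equation}
and we assume that $d$ is an integer.

We construct a compactification $\Ab$ of this space. Its points, called
admissible maps, consist of a stable curve, a flat bundle of projective spaces
that is a limit of constant ones, and a section with no inflection in the
logarithmic sense (Definition \ref{admissible}). The stack $\Ab$ is finite
over $\Mb_{g,n}$ (Theorem \ref{finite}), and it has a virtual class whose
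push-forward is a cycle
\[ \mathsf H_{g,\mu}\in A^{g(r^2-1)}(\Mb_{g,n}). \]
For $r=2$ this is the cycle of the Harris--Mumford space of admissible covers
\cite{HM} (Proposition \ref{ranktwo}), which is tautological by a theorem of
Faber and Pandharipande \cite{FP}. Our main result, Theorem \ref{main}, is that
\emph{$\mathsf H_{g,\mu}$ is tautological for all $r$, $g$ and $\mu$}, in the
Chow ring of the whole of $\Mb_{g,n}$. The result concerns the virtual class,
and it does not come with a closed formula.

The starting point is the work of Kim, Kresch and Oh \cite{KKO}. They extended
admissible covers to targets of higher dimension by degenerating the target so
that the map stays log-unramified. (The relation with BPS counts conjectured
there has been proved by Nesterov \cite{Ne}.) Their condition controls the
first derivative of the map, that is, the entries $\mu_{i2}$. We apply the same
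principle to the first $r-1$ derivatives, using different degenerations of the
target. The limits we obtain satisfy the matching condition of the refined
limit linear series of Eisenbud and Harris \cite{EH}, with no restriction on
the dual graph. For other approaches to curves not of compact type, see
\cite{AB,HZ,Os}.

Several ingredients come from earlier work. Linear series are described as
opers with trivial monodromy in \cite{Fr}. In genus zero, finite covers of
$\Mb_{0,n}$ of this kind were constructed by Speyer \cite{Sp} and, using opers,
by Rybnikov \cite{Ry}. Dormant opers \cite{Mo,Wa} are a counterpart in
positive characteristic. Pulling back the closure of a locus of trivial objects
is the definition of the double ramification cycle in \cite{BHPSS}, so
$\mathsf H_{g,\mu}$ may be viewed as a double ramification cycle for
$\mathrm{PGL}_r$.

The proof in \cite{FP} uses torus localization and an explicit list of boundary
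strata. We have no such list, because of the holonomy conditions along cycles
of the dual graph. Instead we perturb the linear equations that define global
sections of a line bundle. We allow only perturbations that preserve lower
bounds on orders of vanishing along the components of a degenerating curve.
These are numerous enough to remove all obstructions, and Pl\"ucker's formula
shows that they preserve properness (Section \ref{linear}). The virtual class
thus becomes the pull-back of a cycle defined by linear algebra. Such cycles
are shown to be tautological by stratifying a classifying stack, as in the
theory of Thom polynomials \cite{Ka} (Section \ref{tautological}).

\subsection{Conventions}
We work over $\CC$, and Chow groups have rational coefficients. Put
$R=\CC[[t]]$ and $K=\CC((t))$, with valuation $\val$; finite extensions of $K$
are made when needed. An \emph{arc} in a stack carrying a family of curves is
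an $R$-point whose generic curve is nonsingular. Its \emph{center} is the image
of the closed point. The locus of nonsingular curves is the \emph{interior}.

For a family $\pi:C\to S$ of $n$-pointed prestable curves we write
$\omega=\omega_{C/S}(\sum p_i)$, and $\partial$ for a local generator of
$\omega^\vee$. Nodes and markings are the \emph{special points}. All
connections are logarithmic, $\nabla:E\to E\otimes\omega$. The bundle $J^kF$ of
logarithmic jets records $(s,\partial s,\ldots,\partial^ks)$. If $E$ has a
connection, a homomorphism $q:E\to F$ has a \emph{prolongation} $E\to J^kF$,
given locally by $(q,\nabla_\partial q,\ldots,\nabla_\partial^kq)$. It takes a
flat section $s$ to the jet of $q(s)$. The bundle $\PP(E)$ parametrizes
quotients of rank one.

\section{Stacks of Degenerate Targets}

\subsection{Orders and leading terms}
Let $C\to\Spec R$ be a prestable curve with nonsingular generic fiber; it is a
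normal surface. Let $C_v$ be the normalized components of the special fiber.
A nonzero rational section $s$ of a vector bundle has an order $\ord_v(s)$
along $C_v$ and a \emph{leading term} $s_v=(t^{-\ord_v(s)}s)|_{C_v}$. If $V$
is an $r$-dimensional $K$-space of such sections, the leading terms and $0$
form an $r$-dimensional $\CC$-space $V_v$.

A node $e$ has an equation $xy=t^{\ell_e}$. Let $h$ be the branch with
coordinate $x$, lying on $C_v$, and $h'$ the other branch, lying on $C_{v'}$.
For a function $\varphi$ on the vertices of the dual graph put
\[ \slope_h(\varphi)=(\varphi(v')-\varphi(v))/\ell_e=-\slope_{h'}(\varphi), \]
and write $\slope_h(s)$ when $\varphi(v)=\ord_v(s)$.

\begin{Lemma}\label{node}
Suppose that $t^as$ is regular at the node for some $a$. Then
$\slope_h(s)\le\ord_h(s_v)$, and hence $\ord_h(s_v)+\ord_{h'}(s_{v'})\ge0$. If
$s$ is a function and this sum is zero, then $s$ is a unit times $t^bx^j$ for
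some integers $b$, $j$.
\end{Lemma}

\begin{proof}
Expand $s=\sum_{j\in\mathbb Z}a_jx^j$. Then
\begin{equation}\label{laurent}
\ord_v(s)=\min_j\val a_j,\qquad \ord_{v'}(s)=\min_j(\val a_j+j\ell_e),
\end{equation}
and $j=\ord_h(s_v)$ attains the first minimum. This gives the inequality. If
the sum is zero, then $\slope_h(s)=j$. So $t^{-\ord_v(s)}x^{-j}s$ has order
zero along both branches. It is regular by normality, and it does not vanish at
the node.
\end{proof}

\subsection{Constant bundles and their limits}
Let $C$ be nonsingular, and let $V$ be an $r$-dimensional vector space with one
complete flag for each marking. Write the $i$-th flag as
$\langle v_j,\ldots,v_r\rangle$, $1\le j\le r$. Let $E\supset V\otimes\cO_C$
be generated near $p_i$ by the $x^{-\mu_{ij}}v_j$, where $x$ is a coordinate at
$p_i$, and let it equal $V\otimes\cO_C$ elsewhere. The trivial connection is
logarithmic on $E$. We call $(E,\nabla)$, and also $(\PP(E),\nabla)$,
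\emph{constant of type $\mu$}. A homomorphism $E\to F$ is the same as a linear
map $V\to H^0(F)$ under which $v_j$ vanishes to order at least $\mu_{ij}$ at
$p_i$. We call such a linear map \emph{filtered}.

The space $V$ and its flags are recovered from the flat sections of $E$.
Constant bundles are characterized by trivial monodromy and by the eigenvalues
of their residues. So over nonsingular curves they form a closed substack of
the stack of all flat bundles, with fibers $[\mathrm{Fl}^n/\mathrm{GL}_r]$, or
$[\mathrm{Fl}^n/\mathrm{PGL}_r]$ in the projective case.

\begin{Def}
Let $\fT$ be the reduced closure of the locus of constant bundles of type $\mu$
in the algebraic stack of $\PP^{r-1}$-bundles with connection on stable
$n$-pointed curves of genus $g$. Let $\fE$ be the corresponding closure in the
stack of vector bundles with connection on prestable curves.
\end{Def}

Both stacks are irreducible, and $\dim\fT=3g-3+n+n\nu-(r^2-1)$.

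\begin{Lemma}\label{flat}
\begin{enumerate}
\item Given an arc in $\fE$, let $V$ be the space of flat sections on the
generic fiber. At the generic point of $C_v$, the bundle $E$ is generated by
the $s\in V$ with $\ord_v(s)=0$.
\item At every point of $\fE$ the residues at the special points have integer
eigenvalues. If at the center of an arc they have absolute value at most $N$,
then $|\slope_h(s)|\le N$ for all $h$ and all nonzero $s\in V$.
\item At every geometric point of $\fT$, the flat bundle is trivial over a dense
open subset of the curve.
\end{enumerate}
\end{Lemma}

\begin{proof}
The elements of $V_v$ are flat. Flat sections that are independent over the
constants are independent over the function field. This gives (1). Every point
is the center of an arc, so the monodromy on each component is trivial and the
eigenvalues are integers. Since $s_v$ is flat, $-\ord_h(s_v)$ is an eigenvalue
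of the residue at $h$. Lemma \ref{node}, applied to both branches, now gives
(2).

For (3), take an arc centered at the point, with coefficients in its field of
definition. At the generic point of $C_v$ the projective bundle is $\PP(E)$ for
a lattice $E\subset V\otimes_KK(C)$. The trivial connection is regular on
$\PP(E)$. It is also regular on $\det E$, because the logarithmic derivative
of a rational function has no pole along $C_v$. Hence it is regular on $E$, and
$V_v$ gives the trivialization.
\end{proof}

\section{The Stack of Admissible Maps}

\subsection{Admissible maps}
Let $P\to C$ be a $\PP^{r-1}$-bundle with connection over a family of prestable
curves, and let $\sigma$ be a section. Locally $P=\PP(E)$, the connection lifts
to $E$, and $\sigma$ is a quotient $q:E\to L$. We say that $\sigma$, or $q$, is
\emph{uninflected} if the prolongation $E\to J^{r-1}L$ is an isomorphism. This
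does not depend on the local choices. It implies
$\det E\cong L^r\otimes\omega^\nu$.

\begin{Def}\label{admissible}
An \emph{admissible map of type $\mu$} over a scheme $S$ is an object
$(C,p_1,\ldots,p_n,P,\nabla)$ of $\fT(S)$ together with an uninflected section
$\sigma:C\to P$. We denote the stack of admissible maps by $\Ab$.
\end{Def}

On a nonsingular curve, $q$ is a filtered map $V\to H^0(L)$. Away from the
markings it is uninflected when the Wronskian does not vanish. At $p_i$ take
$\partial=x\partial_x$ and $e_j=x^{-\mu_{ij}}v_j$. Then
$(\nabla_\partial^kq)(e_j)=\mu_{ij}^k\,q(e_j)$ at $p_i$. So $q$ is uninflected
there exactly when each $q(v_j)$ has order $\mu_{ij}$. Thus the interior of
$\Ab$ is the space of maps described in the introduction.

\begin{Rmk}
By Lemma \ref{flat}(3), an admissible map gives on each component $C_v$ a
nondegenerate map to $\PP^{r-1}$, inflected only at special points. The
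residues on the two branches of a node are opposite. Hence the two vanishing
sequences $a$, $a'$ at a node have $a_j+a'_{r+1-j}$ independent of $j$. For
$r=2$ this is the equality of ramification indices required in \cite{HM}.
\end{Rmk}

\subsection{Construction of $\Ab$}\label{construction}
A triple $(P,\nabla,\sigma)$ with $\sigma$ uninflected is a logarithmic
$\mathrm{PGL}_r$-oper. Fix $\partial$ and trivialize $L$ locally. Choose the
lift of the connection for which
$q\wedge\nabla_\partial q\wedge\cdots\wedge\nabla^{r-1}_\partial q$ is flat.
Then
\[ \nabla_\partial^rq+a_2\nabla_\partial^{r-2}q+\cdots+a_rq=0 \]
for regular functions $a_j$. These may be arbitrary, they depend only on the
oper and on $\partial$, and they determine the oper up to unique isomorphism.
Opers on stable curves form a torsor $\mathrm{Op}\to\Mb_{g,n}$ under
$\bigoplus_{j=2}^r\pi_*\omega^j$; see \cite{BD} and \cite[Theorem A]{Wa}. By
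definition $\Ab$ is the inverse image of $\fT$ in $\mathrm{Op}$. It is
therefore a Deligne--Mumford stack, affine and of finite type over $\Mb_{g,n}$.

\section{Properness}

\subsection{The valuative criterion}

\begin{Thm}\label{finite}
The morphism $\Ab\to\Mb_{g,n}$ is finite. In particular, $\Ab$ is a proper
Deligne--Mumford stack with projective coarse moduli space.
\end{Thm}

\begin{proof}
The morphism is affine and $\Ab$ is closed in $\mathrm{Op}$. So it suffices to
take a stable curve $C$ over $R$, with possibly singular generic fiber, and
show that an admissible map on $C_K$ extends to $C$ as an oper.

Let $\eta$ be a generic point of the special fiber. It lies in the closure of
exactly one component of $C_K$. By Lemma \ref{flat}(3), on this component
$\sigma$ is given by an $r$-dimensional $K$-space of rational functions. Choose
a basis $f_1,\ldots,f_r$ of functions of order zero at $\eta$ with linearly
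independent leading terms. In characteristic zero their Wronskian $W$ is then a
unit at $\eta$. The $a_j$ of \S\ref{construction} are the coefficients of the
monic operator of order $r$ that annihilates the $W^{-1/r}f_i$. They are
polynomials in $W^{-1}$ and the $\partial^kf_i$, so they are regular at $\eta$.
They are also regular on $C_K$. Since the special fiber is reduced, they are
regular wherever $\partial$ generates $\omega^\vee$.
\end{proof}

\section{Hurwitz Cycles of Higher Rank}

\subsection{Obstruction theory}
The stack $\Ab$ is open in the stack of sections of the universal bundle $P$
over $\fT$. It therefore has the relative perfect obstruction theory
\[ (R\pi_*\sigma^*T_{P/C})^\vee\to L^\bullet_{\Ab/\fT}, \]
and a virtual class $[\Ab]^\vir$ by \cite{BF,Kr}. The bundle $\sigma^*T_{P/C}$
has a filtration with quotients $\omega^{-1},\ldots,\omega^{1-r}$. Hence the
virtual dimension is
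\[ \mathrm{vd}=3g-3+n-g(r^2-1). \]
We define $\mathsf H_{g,\mu}$ as the push-forward of $[\Ab]^\vir$ to
$\Mb_{g,n}$.

We will use Costello's formula in the form proved in \cite{HW}. Suppose that
the base of a relative perfect obstruction theory is changed by a proper
birational morphism of Deligne--Mumford type between integral stacks. Then the
new virtual class pushes forward to the old one.

\begin{Prop}\label{ranktwo}
For $r=2$, the stack $\Ab$ is reduced of pure dimension $n-3$ and its interior
is dense. Hence $\mathsf H_{g,\mu}$ is the push-forward of the fundamental
class of the compactified Hurwitz space.
\end{Prop}

\begin{proof}
A flat bundle on a log smooth curve extends canonically to infinitesimal log
deformations of the curve. Let $\Lambda\rightrightarrows\Mb_{g,n}$ be the
formal neighborhood of the logarithmic diagonal. It is formally smooth of
relative dimension $3g-3+n$, and it acts in this way on the stack of flat
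bundles. The action preserves the boundary divisor and the constant bundles,
so it preserves $\fT$.

The resulting map $\Lambda\times_{\Mb_{g,n}}\Ab\to\fT$ is formally \'etale.
Indeed, over a small extension the obstruction to extending $\sigma$ lies in
$H^1(\sigma^*T_{P/C})$. Changing the log deformation of the curve by a class in
$H^1(\omega^{-1})$ changes the obstruction by its image under
$\nabla\sigma:\omega^{-1}\to\sigma^*T_{P/C}$, which is an isomorphism. So
exactly one choice is unobstructed, and the extension is unique because
$H^0(\omega^{-1})=0$. Thus $\fT$ is formally the product of $\Ab$ and a smooth
factor of dimension $3g-3+n$, compatibly with the boundary. The assertions
follow from the corresponding ones for $\fT$.
\end{proof}

\subsection{Lifting to a compactified Jacobian}
Since $n\ge1$, there is a nondegenerate stability condition for line bundles of
degree $d$ \cite{KP,HMPPS}. Let $B$ be the stack of stable line bundles on
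quasi-stable curves, rigidified at $p_1$, with universal bundle $L$. It is a
smooth proper Deligne--Mumford stack with normal crossing boundary, and it is
smooth over the stack $\mathfrak M$ of prestable curves. Stability depends only
on the multidegree, and $L$ has degree one on exceptional components.

Put $\fE_B=\fE\times_{\mathfrak M}B$. Let $\fA_B$ be the stack of objects of
$\fE_B$ together with an uninflected $q:E\to L$. It has the obstruction theory
$(R\pi_*\Hom(E,L))^\vee$ relative to $\fE_B$.

\begin{Lemma}\label{lift}
There is a proper morphism $\fA_B\to\Ab$ over $\Mb_{g,n}$ which takes
$[\fA_B]^\vir$ to $[\Ab]^\vir$.
\end{Lemma}

\begin{proof}
Consider the open substack of $\fE$ where the curve is quasi-stable, $E$ is
$\cO(1)^{\oplus r}$ on exceptional components, and the multidegree of
$\det E\otimes\omega^{-\nu}$ is $r$ times a stable one. Let $\fE'$ be its
rigidification by scalars. Let $\fT'\subset\fT$ be the open substack where
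$\deg P\equiv\nu\deg\omega$ modulo $r$ on each component. It contains the image
of $\Ab$. On $\fE'$, both $\PP(E)$ and $\omega$ are pulled back from the stable
model, and hence so is the connection on $\PP(E)$. We obtain
$\Phi:\fE'\to\fT'$, an isomorphism over the interior.

Locally on $\fT'$, write $P=\PP(G)$, where $\det G$ has the multidegree of
$\omega^\nu$. The bundles in $\fE'$ that lift $P$ have the form $G\otimes M$
with $M$ stable. So $\fE'$ is locally affine and of finite type over
$\fT'\times_{\Mb_{g,n}}B$. Given an arc in $\fT'$, its constant lift over $K$
is $G\otimes M_K$, and $M_K$ has a stable extension $M$. The connection extends
to $E=G\otimes M$, because it extends to $\PP(E)$ and to $\det E$. For the
latter, $\det E$ has a flat rational section whose divisor is supported on the
markings and the special fiber. Since the interior is dense, $\Phi$ is proper.

An uninflected section is constant on exceptional components, as
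$\sigma^*T_{P/C}$ has degree zero there. It follows that
$\fA_B=\Ab\times_{\fT'}\fE'$. The Euler sequence
\[ 0\to\cO\to\Hom(E,L)\to\sigma^*T_{P/C}\to0 \]
shows that the obstruction theories over $\fE_B$ and over $\fE'$ differ by the
tangent complex of the smooth Picard stack. They therefore define the same
class, as for maps to projective space \cite[\S2]{CL}. Now apply Costello's
formula to $\Phi$.
\end{proof}

\section{A Degeneracy Formula}\label{linear}

\subsection{Local homomorphisms}\label{local}
The characteristic polynomials of the residues vary algebraically and have
integer roots. So they are locally constant, and only finitely many occur on
$\fA_B$. Fix an integer $N$ larger than the absolute values of their roots,
than all $\mu_{ij}$, and than the degree of $L$ on any subcurve of any fiber.

On a fiber over $B$, let $\mathcal I$ be the ideal of functions that vanish to
order greater than $N$ on every branch at every special point. Call a vector
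bundle $F$ on the universal curve \emph{positive} if
$H^1(F\otimes\mathcal I)=0$ on all fibers. Then $H=\pi_*F$ is a vector bundle.

Over a small analytic neighborhood $U$ of a point $b\in B$, choose coordinates
and trivializations of $F$ near the special points of $C_b$. At a node we take
coordinates $x,y$ whose product is a function on $U$, and expand in
$1,x^j,y^j$. We use the following linear forms on $H$:
\begin{enumerate}
\item[(a)] for a branch on $C_v$ of a node $e$ joining $v$ to $v'$, with
coordinate $x$, the components of the coefficient of $x^j$, $0\le j\le N$ (the
case $j=0$ is counted once for each node);
\item[(b)] for $p_i\in C_v$, the components of the $j$-th Taylor coefficient at
$p_i$, $0\le j\le N$;
\item[(c)] for each $v$, components of values along sections through nonspecial
points of $C_v$, chosen to give a basis of the dual of the space of sections of
$F\otimes\mathcal I$ supported on $C_v$.
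\end{enumerate}
By positivity they form a basis of $H^\vee$ on $U$. We call them
\emph{coordinates}.

Take an arc centered in $U$. It assigns lengths $\ell_e\ge0$ to the edges of
the dual graph of $C_b$, with $\ell_e=0$ for nodes that are smoothed at its
center. A \emph{profile} $\varphi$ consists of integers $\varphi(v)$ such that
$|\varphi(v)-\varphi(v')|\le N\ell_e$ along each edge, and of integers
$0\le k_i\le N$. Put
\[ H_\varphi=\{s\in H_K:\ \ord_v(s)\ge\varphi(v),\
\ord_{p_i}(s)\ge k_i\ \text{ for all }v,i\}. \]
Define the weight of a coordinate $z$ by
\[ w_z(\varphi)=\begin{cases}
\max(\varphi(v),\varphi(v')-j\ell_e)&\text{in case (a)},\\
\infty&\text{in case (b) with }j<k_i,\\
\varphi(v)&\text{otherwise}.
\end{cases} \]

\begin{Lemma}\label{diagonal}
A section $s\in H_K$ lies in $H_\varphi$ if and only if
$\val z(s)\ge w_z(\varphi)$ for every coordinate $z$.
\end{Lemma}

\begin{proof}
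Necessity is a local statement on the curve. At a node it follows from
\eqref{laurent}. The other coordinates are values, derivatives or contour
integrals in the smooth locus, and for them it is clear.

Conversely, assume the inequalities. The conditions at the markings hold.
Suppose that $m=\max_v(\varphi(v)-\ord_v(s))$ is positive, and that it is
attained on the component $C_v$ of the special fiber. At a branch of a node on
$C_v$ write $s=\sum a_jx^j$. The inequalities on the two branches give
$\val a_j\ge\varphi(v)$ for $|j|\le N$. For $j<-N$, \eqref{laurent} gives
\[ \val a_j\ge\varphi(v')-m-j\ell_e>\varphi(v)-m=\ord_v(s). \]
So $s_v$ vanishes to order greater than $N$ at this branch, and likewise at the
markings on $C_v$. Extend $s_v$ by zero to the special fiber. The coordinates
located on $C_v$ have $\val z(s)>\ord_v(s)$, so they vanish on this extension,
and so do all the others. Thus $s_v=0$, a contradiction.
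\end{proof}

Let $H$ and $H'$ come from two positive bundles. A linear map $H_K\to H'_K$ is
\emph{local} if it takes $H_\varphi$ into $H'_\varphi$ for every profile. There
is a largest profile $\varphi_z$ with $w_z\le0$. Its values are
\[ \varphi_z=\min\bigl(N\dist(v,\cdot),\ j\ell_e+N\dist(v',\cdot)\bigr) \]
in case (a), and $N\dist(v,\cdot)$ in cases (b) and (c). All its $k_i$ equal
$N$, except that $k_i=j$ at the given marking in case (b). By Lemma
\ref{diagonal}, a map is local exactly when its $(z',z)$ matrix entry has
valuation at least
\[ c(z',z)=w_{z'}(\varphi_z)\in[0,\infty]. \]
Note that $c(z',z)=0$ if and only if $\varphi_z\le\varphi_{z'}$.

The values of $\varphi_z$ and the finite $c(z',z)$ are built by maxima and
minima from linear forms in the $\ell_e$ with bounded integer coefficients.
Cut the cones of the boundary complex of $B$ by all hyperplanes with suitably
bounded integer coefficients. This subdivision is refined by an iterated blowup
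along smooth strata; see \cite{MPS}. We obtain such a blowup $\tB\to B$, with
simple normal crossing boundary $\bigcup_{\alpha\in\Delta}D_\alpha$, on whose
cones all these functions are linear. Locally on $\tB$ there is then a monomial
$u^{c(z',z)}$ in the equations $u_\alpha$ of the $D_\alpha$ that has valuation
$c(z',z)$ on every arc. We put $u^\infty=0$.

\begin{Lemma}\label{locbundle}
There is a locally free subsheaf $\Loc(H,H')\subset\Hom(H,H')$ on $\tB$ whose
pull-back to any arc is the module of local maps. It has as local analytic
basis the nonzero products of $u^{c(z',z)}$ with the $(z',z)$ matrix unit.
\end{Lemma}

\begin{proof}
Take the homomorphisms that preserve the filtrations by order of vanishing,
up to $N$, at the markings, and that are local over the strict henselization of
the generic point of each $D_\alpha$. This is a coherent subsheaf, since there
are finitely many profiles up to constants. Arcs transverse to the $D_\alpha$
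at general points show that it consists of the matrices whose entries are
divisible by the $u^{c(z',z)}$. The assertion about arbitrary arcs follows.
\end{proof}

\subsection{Perturbing the equations}
Let $A=(L\otimes\omega^a)^{a'}$ with $a'\gg a\gg0$. The subbundle
$\cO\subset A\otimes\pi^*(\pi_*A)^\vee$, tensored with $L$, gives an exact
sequence
\[ 0\to L\to F^0\to F^1\to0 \]
with $F^0$, $F^1$ positive and $H^1(\Hom(J^{r-1}L,F^0))=0$ on all fibers. On
$\tB$ put $\mathcal H^0=\pi_*F^0$, $\mathcal H^1=\pi_*F^1$, and
\[ \EE=\Loc(\mathcal H^0,\mathcal H^1). \]
The map $F^0\to F^1$ defines a section $\delta$ of $\EE$.

Let $\widetilde\fE$ be the normalization of the closure of the interior in
$\fE_B\times_B\tB$, and let
$\widetilde\fA=\fA_B\times_{\fE_B}\widetilde\fE$. By Costello's formula and
Lemma \ref{lift}, $[\widetilde\fA]^\vir$ pushes forward to $\mathsf H_{g,\mu}$.

Consider the stack of objects of $\widetilde\fE$ together with a homomorphism
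$q:E\to F^0$. Let $Y$ be a quasi-compact open neighborhood of $\widetilde\fA$
in it on which:
\begin{itemize}
\item the eigenvalues of the residues have absolute value at most $N$;
\item $H^1(\Hom(E,F^0))=0$;
\item the prolongation $E\to J^{r-1}F^0$ is the inclusion of a subbundle.
\end{itemize}
We may assume that $\widetilde\fA$ is nonempty. Then $Y$ is normal and
irreducible, being open in a vector bundle over an open part of
$\widetilde\fE$. The triple $(E,\nabla,q)$ is determined up to unique
isomorphism by the subbundle $E\subset J^rF^0$. So $Y$ is representable,
separated and quasi-finite over a relative Quot scheme over $\tB$. The vector
bundle $\mathrm{Ob}=\pi_*\Hom(E,F^1)$ on $Y$ has the section induced by $q$.
Its zero locus is $\widetilde\fA$, and its localized Euler class is
$[\widetilde\fA]^\vir$.

Over the interior, $q$ is a filtered map $V\to\mathcal H^0$. Hence
$\varepsilon\mapsto\varepsilon\circ q$ defines a homomorphism
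$\EE\to\mathrm{Ob}$ there.

\begin{Lemma}\label{surjective}
This homomorphism extends to a surjection $\EE|_Y\to\mathrm{Ob}$.
\end{Lemma}

\begin{proof}
Since $Y$ is normal and every closed point is the center of an arc, both claims
can be checked on arcs. Let $s\in V$ be nonzero. By Lemma \ref{flat}(2), its
orders as a section of $E$ along the components and markings form a profile
$\varphi$. We have $q(s)\in\mathcal H^0_\varphi$, so
$\varepsilon q(s)\in\mathcal H^1_\varphi$ for every local $\varepsilon$. By
Lemma \ref{flat}(1), the resulting map $E\to F^1$ is regular in codimension
one, and therefore regular.

Conversely, let $\chi:E\to F^1$ be given over the arc. Choose coordinates on
$\mathcal H^1$ at its center, so that each coordinate $z$ is located at a point
of the special fiber. Near this point extend $\chi$ from the subbundle $E$ to
$J^{r-1}F^0$. This gives a locally defined logarithmic differential operator
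$\chi_z$ from $F^0$ to $F^1$. Define
$\varepsilon:\mathcal H^0_K\to\mathcal H^1_K$ by
\[ z(\varepsilon s)=z(\chi_zs)\quad\text{for all }z. \]
The operator $\chi_z$ does not decrease orders along components or markings. So
for $s\in\mathcal H^0_\varphi$ we have $\val z(\chi_zs)\ge w_z(\varphi)$, and
$\varepsilon s\in\mathcal H^1_\varphi$ by Lemma \ref{diagonal}. Thus
$\varepsilon$ is local. For $s\in V$ we have $\chi_zq(s)=\chi(s)$, so
$\varepsilon\circ q=\chi$.
\end{proof}

Let $\cZ\subset Y\times_{\tB}\EE$ be the kernel of this surjection, and let
$\rho:\cZ\to\EE$ be the projection. Then $\cZ$ is irreducible and
$\rho^{-1}(\delta(\tB))=\widetilde\fA$. Since Gysin maps commute,
\begin{equation}\label{gysin}
[\widetilde\fA]^\vir=\delta^![\cZ].
\end{equation}

\subsection{Properness of the perturbed problem}

\begin{Prop}\label{perturbed}
The morphism $\rho$ is proper over a neighborhood of $\delta(\tB)$.
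\end{Prop}

\begin{proof}
By Zariski's main theorem, $\cZ$ is dense and open in a stack proper over
$\EE$. We must show that the complement has no point over $\delta(\tB)$. So
take a $K$-point of the interior of $\cZ$ whose image extends to an arc in
$\EE$ centered on $\delta(\tB)$. It suffices to extend it to an arc in $\cZ$.

We are given an $r$-dimensional subspace $V\subset\mathcal H^0_K$ with
vanishing sequence at least $\mu_i$ at $p_i$, and a local map $\varepsilon$
with $\varepsilon(V)=0$ such that $(\delta-\varepsilon)/t$ is local. Orders of
elements of $V$ are now measured in $F^0$.

\emph{Step 1: each $V_v$ consists of rational sections of $L$.}
Let $s\in V$ be nonzero, and take the profile
\[ \varphi(v)=\min_{v'}\bigl(\ord_{v'}(s)+N\dist(v',v)\bigr),\qquad k_i=0. \]
Then $s\in\mathcal H^0_\varphi$, so
$\delta s=(\delta-\varepsilon)s\in t\mathcal H^1_\varphi$. Call $v$
\emph{tight} if $\varphi(v)=\ord_v(s)$. At a tight vertex, $s_v$ maps to zero
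in $F^1$. It is thus a section of $L$, regular away from the nodes. Summing
over the branches $h$ of nodes on $C_v$ and using Lemma \ref{node}, we get
\begin{equation}\label{flux}
\sum_h\slope_h(\varphi)\le\sum_h\slope_h(s)\le\sum_h\ord_h(s_v)
\le\deg L|_{C_v}.
\end{equation}
Suppose that some vertex is not tight, and choose such a vertex $v_0$ with
$\varphi(v_0)$ least. All vertices of $\Sigma=\{v:\varphi(v)<\varphi(v_0)\}$
are tight. Add \eqref{flux} over $\Sigma$. Edges within $\Sigma$ cancel, and
edges leaving $\Sigma$ have positive slope. One of these has slope $N$, namely
the last edge of a shortest path to $v_0$ from a vertex that realizes the
minimum defining $\varphi(v_0)$. So $N$ is at most the degree of $L$ on a
subcurve, contrary to its choice. Hence all vertices are tight.

\emph{Step 2: the Wronskian has no extra zeros.}
Let $W_v$ be the Wronskian of $V_v$, a nonzero rational section of
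$L^r\otimes\omega^\nu$ on $C_v$. Near a point $p$ of the special fiber, choose
a retraction $\lambda:F^0\to L$. By Step 1, it preserves the orders and leading
terms of elements of $V$ on the components through $p$. The Wronskian $W$ of
$\lambda(V)$ is regular on the generic fiber near $p$. It vanishes to order at
least $|\mu_i|$ along $p_i$, and its leading terms are multiples of the $W_v$.

Therefore $W_v$ has order at least $|\mu_i|$ at $p_i$, and at least $0$ at
nonspecial points. By Lemma \ref{node}, the orders on the two branches of a
node have nonnegative sum. The sum of all these orders is
$\deg(L^r\otimes\omega^\nu)$, which is $\sum|\mu_i|$ by \eqref{plucker}. So
every inequality is an equality. Using Lemma \ref{node} again at the nodes, we
find that near $p$ the only zero of $W$ on the generic fiber is $p_i$, when
$p=p_i$, and that its order is exactly $|\mu_i|$.

\emph{Step 3: the extension.}
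Extend the constant bundle $E_K$ to a reflexive sheaf $E$ by taking, at the
generic point of $C_v$, the span of the $s\in V$ with $\ord_v(s)\ge0$. The
connection and $q:E\to F^0$ extend in codimension one, hence everywhere. By
Step 2, the prolongation $E\to J^{r-1}L$ of $\lambda q$ is an isomorphism in
codimension one near $p$, hence an isomorphism. So $E$ is locally free, and we
have an arc in $\widetilde\fE$. On the special fiber, $q$ takes values in $L$ by
Step 1, so it equals $\lambda q$ and is uninflected. The center of the arc
$(E,\nabla,q)$ thus lies in $\widetilde\fA\subset Y$. The whole arc lies in
$Y$, and with $\varepsilon$ it gives an arc in $\cZ$.
\end{proof}

Let $Z\subset\EE$ be the closure of $\rho(\cZ)$. Over a neighborhood of
$\delta(\tB)$, the cycle $\rho_*[\cZ]$ is a multiple of $[Z]$. Any two sections
of a vector bundle induce the same pull-back, so \eqref{gysin} gives the
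following.

\begin{Cor}\label{degeneracy}
The push-forward of $[\widetilde\fA]^\vir$ to $\tB$ is a multiple of $0^*[Z]$,
where $0$ is the zero section of $\EE$.
\end{Cor}

\begin{Rmk}\label{invariant}
Over the interior, $Z$ depends only on the vector spaces $\mathcal H^0$ and
$\mathcal H^1$ with their $n$ filtrations. Indeed, there $\EE$ is the space of
maps that preserve the filtrations. Consider spaces $V$ with $n$ flags and a
filtered map $q:V\to\mathcal H^0$, such that every filtered map
$V\to\mathcal H^1$ has the form $\varepsilon q$ with $\varepsilon\in\EE$. They
form an irreducible stack in which the interior of $Y$ is open. So $Z$ is the
closure of the set of $\varepsilon$ that annihilate some such $q$.
\end{Rmk}

\section{Tautological Classes}\label{tautological}

\subsection{Decorated strata}
For a dual graph $\Gamma$, let $B_\Gamma\to B$ be the pull-back of the
corresponding gluing map of $\mathfrak M$. It carries curves
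$\pi_v:C_v\to B_\Gamma$ with a section for each half-edge or leg $h$. A
\emph{decoration} is a polynomial in the classes
\[ \psi_h,\qquad c_1(L|_h),\qquad
\pi_{v*}\bigl(c_1(\omega)^ac_1(L)^{a'}\bigr). \]
Let $\mathsf R(B_\Gamma)$, and in particular $\mathsf R(B)$, be the span of
push-forwards of decorations from strata. By the excess intersection formula
these are rings, preserved by restriction to strata; compare \cite{BHPSS}. By
Grothendieck--Riemann--Roch, $\mathsf R(B_\Gamma)$ contains the Chern
characters of $F|_h$ and $R\pi_{v*}(F|_{C_v})$ for $F=F^0,F^1$.

For a smooth stack $X$ with normal crossing boundary, let $\mathsf P(X)$ be the
span of strata decorated with Chern classes of their normal line bundles. We
use two facts from \cite{MPS,HS}. First, $\mathsf P$ is preserved by
push-forward along blowups of smooth strata. Second, $\mathsf P(X)$ is the ring
of classes of piecewise polynomial functions. It is therefore preserved by
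pull-back along morphisms that take the interior to the interior.

The case of products of divisors in the next lemma is treated in \cite{BMP},
where a general statement is announced.

\begin{Lemma}\label{jacobian}
Classes in $\mathsf R(B)$ push forward to tautological classes on $\Mb_{g,n}$.
\end{Lemma}

\begin{proof}
Let $B^{(k)}$ be the $k$ times iterated universal curve over $B$, so that there
are $k$ new markings. Given a decorated stratum, add one marking on $C_v$ for
each factor $\pi_{v*}(\cdots)$, and one on a bubble inserted at each node. On
the resulting stratum of $B^{(k)}$, the normal classes of the two nodes of a
bubble are $-\psi_h$ and $-\psi_{h'}$, up to boundary divisors. Hence the given
class is the push-forward of a product $\beta\gamma$. Here
$\beta\in\mathsf P(B^{(k)})$, and $\gamma$ is a monomial in the $\psi_i$ and in
the values of $c_1(\omega)$ and $c_1(L)$ at the markings.

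Add $g$ further markings $q_j$ and take the line bundle
$\cO(\sum q_j+(d-g)p_1)$. This defines a rational map of degree $g!$ from
$\Mb_{g,n+k+g}$ to $B^{(k)}$. The map to $B$ is resolved by blowing up strata
\cite{AP,HMPPS}. So is its lift to $B^{(k)}$, which is a toroidal modification
of $B\times_{\Mb_{g,n}}\Mb_{g,n+k}$. On the resolution $X$, the class $\beta$
pulls back into $\mathsf P(X)$. Each factor of $\gamma$ pulls back to a
combination of $\psi$-classes on the interior, and so to a combination of
$\psi$-classes and boundary divisors on $X$. The push-forward to
$\Mb_{g,n+k+g}$ is therefore tautological. Forget the new markings and divide
by $g!$.
\end{proof}

The edges of the dual graph at a point of $\tB$ have lengths in
$\mathbb N^\Delta$, given by the exponents of their smoothing parameters. Let
$S_0$ be a component of $\bigcap_{\alpha\in I}D_\alpha$, with generic graph
$\Gamma$. At any point of $S_0$, project the lengths to $\mathbb N^I$ and
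contract the edges of length zero. The identifications of the resulting graph
with $\Gamma$ form a finite \'etale cover of $S_0$. A component $S$ of this
cover will be called a \emph{framed stratum}. It has maps $\iota:S\to\tB$ and
$S\to B_\Gamma$.

Let $\mathsf R(\tB)$ be the span of the classes $\iota_*(\beta\gamma)$, where
$\beta$ is a monomial in the $D_\alpha$ and $\gamma$ is pulled back from
$\mathsf R(B_\Gamma)$.

\begin{Lemma}\label{blowup}
Push-forward takes $\mathsf R(\tB)$ into $\mathsf R(B)$.
\end{Lemma}

\begin{proof}
Undo the blowups one at a time, at each stage taking $\beta$ to be a monomial
in the normal classes of the stratum. Up to finite \'etale covers, a stratum of
a blowup has one of two forms. It is the blowup of a stratum along smooth
substrata, or the projectivization of a sum of normal line bundles over a
stratum. Its normal classes are combinations of the exceptional class and of
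normal classes from below. Powers of the exceptional class push forward to
Segre classes of sums of normal line bundles. The projection formula applies to
$\gamma$. On $B$ itself the normal classes are $-\psi_h-\psi_{h'}$.
\end{proof}

\subsection{The groupoid of local isomorphisms}
The divisors $D_\alpha$ define a smooth map
$\tB\to\mathcal D=[\mathbb A^\Delta/\Gm^\Delta]$. Over
$\tB\times_{\mathcal D}\tB$, consider isomorphisms between the two dual graphs
that preserve legs and lengths. An isomorphism at a point induces one at nearby
points, by contracting edges. So they form a constructible \'etale sheaf, which
is represented by an \'etale, possibly nonseparated, space $T$.

On $T$ the profiles of the two curves are identified. Lemma \ref{locbundle}
therefore gives vector bundles of local homomorphisms between the two
pull-backs of $\mathcal H^0$, and likewise of $\mathcal H^1$. Let $\cG$ be the
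space of pairs of such homomorphisms that have local inverses. It is open in a
vector bundle over $T$, because the units of a locally free algebra form an
open subset. Thus $\cG\rightrightarrows\tB$ is a smooth groupoid of finite
type. It acts on $\mathcal H^0$, $\mathcal H^1$, $\EE$ and the
$\cO(D_\alpha)$. By Remark \ref{invariant}, $Z$ is invariant over the interior.
Closure commutes with smooth base change, so $Z$ is invariant.

For a framed stratum $S$, let $\cG_S\rightrightarrows S$ be the smooth groupoid
of those arrows that respect the identifications with $\Gamma$. Let $S^\circ$
be the complement in $S$ of the $D_\alpha$ with $\alpha\notin I$.

\begin{Lemma}\label{orbit}
The groupoid $\cG_S$ is transitive on $S^\circ$. There are equivariant vector
bundles $Q_\tau$ on $S$, with Chern classes pulled back from
$\mathsf R(B_\Gamma)$, such that the stabilizer of a point of $S^\circ$ maps
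onto $\Gm^I\times\prod_\tau\mathrm{GL}(Q_\tau)$ with unipotent kernel.
\end{Lemma}

\begin{proof}
In a system of coordinates, the identity matrix is a local isomorphism between
nearby points of $S^\circ$. So orbits are open in $S^\circ$, which is
connected.

Let $H=\pi_*F$ be $\mathcal H^0$ or $\mathcal H^1$. Near any point of $S$,
define the \emph{type} of a coordinate $z$ to be $\varphi_z$, regarded as a
profile on $\Gamma$ that depends linearly on a point of $\mathbb N^I$. The
monomial $u^{c(z',z)}$ vanishes on $S$ unless the type of $z$ is at most that
of $z'$. Hence the coordinates of type $\le\tau$ span a subbundle of
$H^\vee|_S$ that is preserved by local isomorphisms. In particular it does not
depend on the choice of coordinates. The same holds for type $<\tau$. Let
$Q_\tau$ be the dual of the quotient. We take these bundles for both choices of
$H$.

Let $\tau_v$ be the type $N\dist(v,\cdot)$ with all $k_i=N$. Every coordinate
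located on $C_v$ has type $\le\tau_v$. Equality holds unless the coordinate
belongs to a half-edge or leg of $\Gamma$, and there the type increases weakly
with $j$. So each of the two subbundles is the annihilator of the sections that
vanish on certain $C_v$, and to certain orders at half-edges and legs. Thus the
class of $Q_\tau$ in $K$-theory is a combination of the
$R\pi_{v*}(F|_{C_v})$ and of the $F|_h$ tensored with powers of cotangent
lines. This proves the assertion about Chern classes.

Since the graph is framed, the stabilizer is an extension of $\Gm^I$ by the
units in the fibers of the two algebras $\Loc(H,H)$. In such a fiber, the basis
elements that join coordinates of equal type form
$\prod\mathrm{End}(Q_\tau)$. A product of basis elements that leaves a type and
returns to it is zero, because the sum of the exponents $c$ along the way is
nonzero. So the remaining basis elements span a nilpotent ideal, and the last
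assertion follows.
\end{proof}

\begin{Prop}\label{equivariant}
If $\mathcal F$ is a $\cG_S$-equivariant coherent sheaf on a framed stratum
$S$, then $\ch(\iota_*\mathcal F)\in\mathsf R(\tB)$.
\end{Prop}

\begin{proof}
We use induction on $\dim S$. By Lemma \ref{orbit}, $[S^\circ/\cG_S]$ is the
classifying stack of the stabilizer. Its Grothendieck group is generated by
tensor products of the $\cO(\pm D_\alpha)$ and of Schur functors of the
$Q_\tau$ and their duals. These are equivariant bundles on all of $S$. The
assertion holds for them by Grothendieck--Riemann--Roch, because the normal
bundle of $\iota$ is $\bigoplus_{\alpha\in I}\cO(D_\alpha)$.

Now use the localization sequence for coherent sheaves on the Noetherian stack
$[S/\cG_S]$; see \cite[\S15]{LM}. Modulo the bundles just considered, the class
of $\mathcal F$ is a combination of equivariant sheaves on the divisors
$\iota^{-1}(D_\alpha)$, $\alpha\notin I$. Each component of such a divisor has
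a finite \'etale cover by a framed stratum $S'$, and the sheaf pulls back to a
$\cG_{S'}$-equivariant one. By Grothendieck--Riemann--Roch, passing to this
cover multiplies the Chern character of the direct image on $\tB$ by the degree
of the cover. The induction hypothesis applies to $S'$.
\end{proof}

\subsection{The main theorem}

\begin{Thm}\label{main}
For all $r$, $g$ and $\mu$, the class
$\mathsf H_{g,\mu}\in A^{g(r^2-1)}(\Mb_{g,n})$ is tautological.
\end{Thm}

\begin{proof}
Both $Z$ and the zero section of $\EE$ are $\cG$-invariant. So the sheaves
$\mathcal Tor_k^{\cO_\EE}(\cO_Z,\cO_{\tB})$ are equivariant on $\tB$. The class
$0^*[Z]$ is the term of degree $\operatorname{codim}Z$ in the alternating sum
of their Chern characters. It lies in $\mathsf R(\tB)$ by Proposition
\ref{equivariant}, applied with $S=\tB$. By Lemmas \ref{blowup} and
\ref{jacobian}, its push-forward to $\Mb_{g,n}$ is tautological. By Corollary
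\ref{degeneracy}, $\mathsf H_{g,\mu}$ is a multiple of this push-forward.
\end{proof}

\begin{Cor}
Every component of $\Ab$ has dimension at least $\mathrm{vd}$. Hence an
admissible map is a limit of maps from nonsingular curves whenever the boundary
has dimension less than $\mathrm{vd}$ at that point. If this holds at all
boundary points and the interior has dimension $\mathrm{vd}$, then the
fundamental cycle of $\Ab$ pushes forward to a tautological class.
\end{Cor}

\begin{proof}
Locally $\Ab$ is the zero locus of a section of a vector bundle on a stack
smooth over the irreducible stack $\fT$, with expected dimension
$\mathrm{vd}$. This gives the first two assertions. Under the last hypothesis
the interior is dense. It is a local complete intersection of the expected
dimension, because the interior of $\fT$ is smooth. So the virtual class is the
fundamental cycle, and Theorem \ref{main} applies.
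\end{proof}

\end{document}
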